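\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{Tight Spectral Trade-offs for Partial 3-Coloring\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of an almost $3$-colorable graph can be colored efficiently when only $r$ of its random walk eigenvalues pass a given threshold.
For $r$ eigenvalues above $\lambda$, Hsieh \cite{Hsi26} colors a $\frac12-100\lambda$ fraction of a regular graph in time $n^{O(r/\lambda^2)}$.
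We raise the fraction to $\frac{1-\lambda}{2-\lambda}-O(\lambda^7)$ and show that it is UG-hard to beat $\frac{1-\lambda}{2-\lambda}$.
For $r$ eigenvalues below $-\tau$, we determine the answer exactly: it is $\frac{1-2\tau}{2-2\tau}$ for every $0<\tau\le 8/19$.
At any fixed accuracy, both algorithms take time $2^{O(r)}m\log n$ on graphs with $m$ edges.
They use no semidefinite programming, and they extend to irregular graphs.

The second formula vanishes at the Hoffman threshold $\tau=1/2$, which suggests that it holds all the way there.
We show that it does not: finding an independent set of linear size becomes UG-hard strictly before $\tau=1/2$.
\end{abstract}

\section{Introduction}

On worst-case $3$-colorable graphs, efficient algorithms still need polynomially many colors (see \cite{DKYY26} for a recent bound).
If a small fraction of the vertices may be corrupted, then even an independent set of linear size is hard to find under the Unique Games Conjecture \cite{BK09}.
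Recent preprints announce a proof of that conjecture \cite{OAI26a}, and NP-hardness of the same task on exactly $3$-colorable graphs \cite{OAI26b}.

Assumptions on the spectrum of the random walk matrix make the problem easier.
Arora and Ge \cite{AG11} find an independent set of linear size in time $n^{O(r)}$ when only $r$ eigenvalues lie below a fixed negative constant.
Kumar, Louis and Tulsiani \cite{KLT17} color most of a low threshold rank graph if its coloring is also pseudorandom.
Bafna, Hsieh and Kothari \cite{BHK25} were the first to use only the positive side of the spectrum, and found an independent set of size $10^{-4}n$ when $\lambda_2\le 10^{-4}$.

The closest work to ours is that of Hsieh \cite{Hsi26}.
Given a regular graph with at most $r$ eigenvalues above $\lambda$ that is $3$-colorable outside $\delta n$ vertices, his algorithm colors $(\frac12-100\lambda-O(\delta))n$ vertices in time $n^{O(r/\lambda^2)}$.
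Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV25} proved that the constant $\frac12$ is optimal.
Together these results settle the limit in which the threshold tends to $0$.
We ask for the best fraction at a \emph{fixed} threshold, on either side of the spectrum.

\subsection{Our results}

Our graphs have $n$ vertices and $m$ edges, and may be weighted and irregular.
The \emph{volume} of a vertex set is its share of the total degree, so in a regular graph it is the fraction of vertices in the set.
A \emph{partial $3$-coloring} is a proper $3$-coloring of an induced subgraph.
A graph is \emph{$\delta$-almost $3$-colorable} if it has a partial $3$-coloring of volume at least $1-\delta$.
Our algorithms are randomized and succeed with probability $2/3$. Running times count arithmetic operations.

\parhead{Few large eigenvalues.}
Our first theorem uses the spectral hypothesis of \cite{Hsi26}.

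\begin{mtheorem}\label{thm:top}
Let $\lambda\in[0,10^{-3}]$, $\eps\in(0,1)$, $\delta\in[0,1]$ and $r\ge1$.
In a $\delta$-almost $3$-colorable graph with at most $r$ eigenvalues above $\lambda$, one can find a partial $3$-coloring of volume at least
\[
\frac{1-\lambda}{2-\lambda}-(22\lambda)^7-\eps-O(\delta)
\]
in time $2^{O(r/\eps^6)}\,m\log n$.
\end{mtheorem}

The loss of $100\lambda$ thus drops to about $\lambda/4$, and by Theorem~\ref{thm:hard} the new bound is optimal through order $\lambda^6$.
At $\lambda=10^{-3}$, for example, the fraction rises from $0.4$ to about $0.49975$, within $3\cdot10^{-12}$ of the hardness bound.
Moreover, $r$ and $\eps$ no longer appear in the exponent of $n$.
Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25} obtained near-linear time for 2-CSPs on such graphs. That objective counts satisfied edges, and does not yield independent sets.

\parhead{Few very negative eigenvalues.}
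At the other end of the spectrum we obtain the exact trade-off, over a wide range.

\begin{mtheorem}\label{thm:bottom}
Let $\tau\in[0,\frac8{19}]$, $\eps\in(0,1)$, $\delta\in[0,1]$ and $r\ge1$.
In a $\delta$-almost $3$-colorable graph with at most $r$ eigenvalues below $-\tau$, one can find a partial $3$-coloring of volume at least
\[
\frac{1-2\tau}{2-2\tau}-\eps-O(\delta)
\]
in time $2^{O(r/\eps^2)}\,m\log n$.
\end{mtheorem}

Up to squaring the threshold, this hypothesis is the weaker of the two.
Indeed, \cite{BHSV25} show that for $\lambda<\tau^2$, the number of eigenvalues at most $-\tau$ is at most $(\frac{1-\lambda}{\tau^2-\lambda})^2$ times the number that are at least $\lambda$.
So in the setting of \cite{Hsi26}, Theorem~\ref{thm:bottom} gives the fraction $\frac{1-2\sqrt\lambda}{2-2\sqrt\lambda}$ for all $\lambda<(8/19)^2\approx0.177$.
For $\lambda\ge10^{-3}$ this exceeds $\frac12-17\lambda$, so the two theorems improve the fraction in \cite{Hsi26} over its entire range.

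\parhead{Hardness.}
We call a problem UG-hard if it is NP-hard under the Unique Games Conjecture.

\begin{mtheorem}\label{thm:hard}
In each case below and for every $\eps>0$, it is UG-hard to properly color more than a $\beta+\eps$ fraction of a regular $\eps$-almost $3$-colorable graph, even with $1/\eps$ colors.
\begin{enumerate}
\item[(a)] The graph has $\lambda_2\le\lambda$, where $0<\lambda<1$, and $\beta=\frac{1-\lambda}{2-\lambda}$.
\item[(b)] At most $6$ eigenvalues are below $-\tau$, where $0<\tau\le\frac12$, and $\beta=\frac{1-2\tau}{2-2\tau}$.
\item[(c)] The graph has $\lambda_2\le\lambda$, where $\lambda>1/\sqrt2$, and $\beta=0$.
\item[(d)] At most $54$ eigenvalues are below $-\tau_1$, where $\tau_1<\frac12$ is an absolute constant, and $\beta=0$.
\end{enumerate}
\end{mtheorem}

Parts (a) and (b) match the two algorithms.
Parts (c) and (d) show that neither formula is the answer on its whole natural range, so some restriction on the threshold is necessary.
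We do not know whether the $\lambda^7$ term can be removed. We also leave open the optimal fraction for $\lambda>10^{-3}$ below the threshold in (c), and for $\frac8{19}<\tau<\tau_1$.

\subsection{Brief overview}

The algorithm of \cite{Hsi26} conditions a Sum-of-Squares solution until its global correlation is small.
It then colors each vertex that has some color of probability above $1/2$.
The analysis observes that an edge between two other vertices must carry correlation, and that the spectrum limits the total correlation on edges.
We keep this rounding rule and this observation, and change two things.

First, we store only the marginals $p_u$ and discard the pseudo-distribution.
If $p$ rounds badly, we write down a quadratic inequality with few negative directions that $x-p$ satisfies for every true coloring $x$.
This forces $x-p$ to have a large component in a known subspace of low dimension.
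Guessing the direction of that component moves $p$ closer to $x$, which can happen only a bounded number of times.
The method combines subspace enumeration \cite{ABS15,AHRS25} with a potential argument as in weak regularity \cite{FK99}.

Second, we weight each vertex according to its marginal, so that the inequality is tight on the hard instances.
In those instances every vertex is either determined or uniform on two colors.
For Theorem~\ref{thm:bottom}, a weighted form of Hoffman's argument for each color suffices.
For Theorem~\ref{thm:top}, we combine it with an inequality for squared correlations. Balancing the two costs $O(\lambda^7)$.

\section{Preliminaries}

Let $G=(V,E)$ have no isolated vertices.
We write $(u,v)\sim G$ for a random ordered edge, chosen in proportion to its weight, and $\mu$ for the law of $u$. Thus $\mu(U)$ is the volume of $U$.
For vector-valued functions on $V$, put $\ip{z,z'}=\E_{u\sim\mu}z_u\cdot z'_u$ and $\|z\|^2=\ip{z,z}$.
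The random walk operator $A$ is self-adjoint for this inner product, and $\ip{z,Az}=\E_{(u,v)\sim G}z_u\cdot z_v$.
The Euclidean norm on $\R^3$ is $|\cdot|$.

\begin{fact}[{\cite[Theorem 1]{MM15}}]\label{fact:svd}
Let $M$ be a $d\times d$ matrix with $s\ge d$ stored entries and singular values $\sigma_1\ge\sigma_2\ge\cdots$.
Given $k$ and $\alpha\in(0,1)$, in time $\mathrm{poly}(k/\alpha)\,s\log d$ one can find a subspace of dimension at most $k$ whose projector $\Pi$ satisfies $\|(I-\Pi)M\|\le(1+\alpha)\sigma_{k+1}$ with constant probability.
\end{fact}

\subsection{Profiles and tests}

Let $\Delta\subset\R^3$ be the probability simplex, with vertices $e_1,e_2,e_3$.
A \emph{profile} is a map $p:V\to\Delta$. It is \emph{positive} if every $p_{u,c}>0$. Set
\[
S(p)=\{u:\max_c p_{u,c}>\tfrac12\},\qquad T(p)=V\setminus S(p).
\]
A \emph{$\delta$-coloring} is a profile $x$ that encodes a proper coloring by $e_1,e_2,e_3$ outside an exceptional set of volume at most $\delta$.
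An edge is \emph{good} if it avoids that set. A random edge is good with probability at least $1-2\delta$.

\begin{definition}
Let $L\ge1$ be a sufficiently large absolute constant.
A \emph{test} at $p$ consists of a self-adjoint operator $Q$ on $(\R^3)^V$ and a vector $h$, both of norm at most $L$ and computable in time $O(m)$.
It has \emph{value} $a$ if, for every $\delta$-coloring $x$, the difference $z=x-p$ satisfies
\[
\ip{z,Qz}\le a+\ip{h,z}+L\delta .
\]
\end{definition}

All our tests arise in one way.
Suppose that $\ip{z,Qz}=\E_{(u,v)\sim G}q_{uv}(z_u,z_v)$, and that on good edges $q_{uv}$ is at most $a_{uv}$ plus a linear form in $(z_u,z_v)$.
If all coefficients are $O(1)$, then averaging gives a test of value $\E a_{uv}$, because the other edges contribute $O(\delta)$.
For instance, the relations $x_{u,c}^2\le x_{u,c}$ and $x_{u,c}x_{v,c}=0$ can be written as
\begin{align}
z_{u,c}^2&\le p_{u,c}(1-p_{u,c})+(1-2p_{u,c})z_{u,c}&&\text{at every vertex},\label{eq:diag}\\
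z_{u,c}z_{v,c}&=-p_{u,c}p_{v,c}-p_{v,c}z_{u,c}-p_{u,c}z_{v,c}&&\text{on good edges}.\label{eq:edge}
\end{align}
Substituting these gives the following lemma, in which products such as $bz$ are entrywise.

\begin{lemma}[Weighted Hoffman test]\label{lem:hoffman}
Let $\theta\in[0,1]$, let $b\in(\R^3)^V$ have entries of size $O(1)$, and put $y=bp$.
Then the form $\ip{bz,(\theta I\pm A)bz}$ gives a test of value
\[
\theta\E_u\sum_c b_{u,c}^2\,p_{u,c}(1-p_{u,c})\ \mp\E_{(u,v)\sim G}y_u\cdot y_v .
\]
\end{lemma}

\subsection{From tests to colorings}

\begin{lemma}[Descent]\label{lem:descent}
Let $G$ be $\delta$-almost $3$-colorable, and let $k\ge1$ and $\beta,\eps\in(0,1)$.
Suppose that at every positive profile $p$ with $\mu(S(p))\le\beta$ we have a test of value $\mu(S(p))-\beta$ whose operator has at most $k$ eigenvalues below $-\eps/8$.
Then a partial $3$-coloring of volume at least $\beta-2\eps-L\delta$ can be found in time $2^{O(k/\eps^2)}m\log n$.
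\end{lemma}

\begin{proof}
Fix a partial $3$-coloring of volume at least $1-\delta$.
Let $X_u\in\R^4$ indicate the color of $u$, with a fourth coordinate $\bot$ for uncolored vertices.
The algorithm maintains probability vectors $P_u\in\R^4$, starting arbitrarily, so $\|X-P\|^2\le2$.
A \emph{step} $(g,\theta)$ replaces each $P_u$ by the projection of $P_u+\theta g_u$ onto the simplex.
If $\|g\|\le1$ and $\ip{g,X-P}\ge\theta$, the step decreases $\|X-P\|^2$ by at least $\theta^2$.

Let $\gamma=\eps/(100L)$. In each round, form the disjoint sets $U_c=\{u:P_{u,c}>\frac12+\gamma\}$ for $c\in[3]$, and let $U$ be their union.

\parhead{Case 1: $\mu(U)\le\beta-\eps-L\delta$.}
We spread the mass of $\bot$ over the colors.
Choose $\pi_u\in\Delta$ so that the linear map $(NY)_{u,c}=Y_{u,c}+\pi_{u,c}Y_{u,\bot}$ satisfies $(NP)_{u,c}\le\frac12+\gamma$ for all $u\notin U$ and $c\in[3]$.
This is possible because $3(\frac12+\gamma)\ge1$.
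Then $\|N\|\le2$, and $x=NX$ is a $\delta$-coloring.
The positive profile $p=(1-6\gamma)NP+2\gamma\one$ satisfies $S(p)\subseteq U$ and $\|p-NP\|\le6\gamma$.
Hence the test at $p$ gives $\ip{z,Qz}\le\ip{h,z}-\eps$ for $z=x-p$.

The operator $M=LI-Q$ is positive semidefinite, with $\|M\|\le2L$ and $\sigma_{k+1}\le L+\eps/8$.
With constant probability, Fact~\ref{fact:svd} gives $\Pi$ with $\|(I-\Pi)M\|\le L+\eps/4$.
Since $\|z\|^2\le2$,
\[
\ip{z,Qz}=L\|z\|^2-\ip{z,(I-\Pi)Mz}-\ip{\Pi z,Mz}\ge-\eps/2-3L\|\Pi z\|.
\]
Let $W$ be spanned by $h$ and the range of $\Pi$.
By the two bounds on $\ip{z,Qz}$, the projection of $z$ onto $W$ has norm at least $\eps/(8L)=12.5\gamma$.
So a uniformly random unit vector $g_0\in W$ has $\ip{g_0,z}\ge8\gamma$ with probability $2^{-O(k)}$.
In that event, $g=N^*g_0/2$ satisfies $\ip{g,X-P}\ge(8\gamma-6\gamma)/2=\gamma$.
We take the step $(g,\gamma)$.

\parhead{Case 2: $\mu(U)>\beta-\eps-L\delta$.}
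Let $F$ be the set of edges that lie inside some $U_c$.
As in the vertex cover algorithm of \cite{BE81}, scan $F$ and give each edge the largest weight $f_e\ge0$ that keeps every load $\ell_u=\sum_{e\ni u}f_e$ at most $\mu(u)$.
The vertices with $\ell_u=\mu(u)$ cover $F$ and have volume at most $\Lambda=\sum_u\ell_u$.
If $\Lambda\le\eps$, we delete them from $U_1,U_2,U_3$ and output the result.

Otherwise put $g_{u,c}=-\ell_u/(\mu(u)\sqrt\Lambda)$ for $u\in U_c$, and let all other entries be $0$. Then $\|g\|\le1$.
An edge inside $U_c$ has $P_{u,c}+P_{v,c}-X_{u,c}-X_{v,c}\ge2\gamma$, so
\[
\ip{g,X-P}\ge\frac{2\gamma}{\sqrt\Lambda}\sum_ef_e=\gamma\sqrt\Lambda\ge\gamma\sqrt\eps .
\]
We take the step $(g,\gamma\sqrt\eps)$.

\medskip
If the random choices succeed, there are at most $2/\gamma^2$ steps in Case 1 and at most $2/(\gamma^2\eps)$ steps in all.
So a run of that length ends with an output with probability $2^{-O(k/\eps^2)}$.
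Independent repetition finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}: few large eigenvalues}

For $p\in\Delta$, write
\[
\nu(p)=1-|p|^2,\qquad \eta(p)=\min_cp_c,\qquad\zeta(p)=1-\max_cp_c .
\]
We call $p$ \emph{undecided} if $\zeta(p)\ge\frac12$.
From $(1-\zeta)^2\le|p|^2\le1-\zeta$ and $|p|^2\ge\max\{\frac13,\frac12(1-\eta)^2\}$ we get
\begin{equation}\label{eq:nu}
\zeta\le\nu\le2\zeta,\qquad \nu\le\min\{\tfrac23,\ \tfrac12+\eta\}.
\end{equation}

We need to measure the correlation across an edge without having a joint distribution.
Say that $p,q\in\Delta$ \emph{force} $\kappa$ if there are a $3\times3$ matrix $R$ with $\|R\|_F\le1$ and a linear form $\ell$ with $O(1)$ coefficients such that
\[
z^\top Rz'\ge\kappa+\ell(z,z')\qquad\text{whenever } z=e_i-p,\quad z'=e_j-q,\quad i\ne j.
\]
The first part of the next lemma is a version of the key lemma of \cite{Hsi26}.
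The second part is tight when both marginals are uniform on two colors.

\begin{lemma}\label{lem:force}
Let $p$ be undecided. Then $p,q$ force $\zeta(q)/\sqrt8$.
If $q$ is also undecided, they force $\frac12(1-3\eta(p)-3\eta(q))$.
\end{lemma}

\begin{proof}
Both $z$ and $z'$ are orthogonal to $\one$.
With $R=-(I-\frac13\one\one^\top)/\sqrt2$, identity \eqref{eq:edge} shows that $p,q$ force $p\cdot q/\sqrt2$.
Now $p$ is a convex combination of the points $(\one-e_c)/2$, with coefficients $1-2p_c$. Hence $p\cdot q\ge\zeta(q)/2$.

For the second part, let $l$ and $l'$ be least likely colors under $p$ and $q$, with probabilities $\eta$ and $\eta'$. Pick $c\notin\{l,l'\}$.
Let $a\in\R^3$ have $a_c=2$, $a_l=1$ and third entry $0$, and define $a'$ likewise with $l'$.
Since $p_c\ge\frac12-\eta$, we have $a\cdot p\ge1-\eta$. Similarly $a'\cdot q\ge1-\eta'$.
The matrix $R=-\frac12(a-\one)(a'-\one)^\top$ has $\|R\|_F=1$, and
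\[
2z^\top Rz'=(a\cdot p)(a'\cdot q)-a_ia'_j+(a'\cdot q)(a\cdot z)+(a\cdot p)(a'\cdot z').
\]
As $i$ and $j$ are not both $c$,
\[
a_ia'_j\le2\cdot\one[i=l]+2\cdot\one[j=l']=2\eta+2\eta'+2z_l+2z'_{l'} .
\]
The resulting constant term is at least $(1-\eta)(1-\eta')-2\eta-2\eta'\ge1-3\eta-3\eta'$.
\end{proof}

Raising $\lambda$ to $\eps/1000$, if it is smaller, changes the claimed volume by less than $\eps$. So we assume $\lambda\ge\eps/1000$.
Fix a positive profile $p$. Write $S=S(p)$, $T=T(p)$ and $\nu_u=\nu(p_u)$, and similarly $\eta_u$ and $\zeta_u$.
Define vertex weights and symmetric edge weights by
\[
w_u=\begin{cases}2(1+45\eta_u)&u\in T,\\[3pt] \dfrac1{16\max\{\lambda,\zeta_u\}}&u\in S,\end{cases}
\qquad
\kappa_{uv}=\begin{cases}\frac12\max\{1/\sqrt8,\ 1-3\eta_u-3\eta_v\}&u,v\in T,\\ \zeta_v/\sqrt8&u\in T,\ v\in S,\\ 0&u,v\in S.\end{cases}
\]
By Lemma~\ref{lem:force}, $p_u,p_v$ force $\kappa_{uv}$ with some matrix $R_{uv}=R_{vu}^\top$, where $R_{uv}=0$ inside $S$.
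Consider the quadratic form
\[
q_2(z)=\lambda\E_uw_u^2\nu_u|z_u|^2+\E_{(u,v)\sim G}w_uw_v\Big(\frac{\kappa_{uv}^2}{\nu_u}|z_u|^2-2\kappa_{uv}\,z_u^\top R_{uv}z_v\Big).
\]
To count its negative eigenvalues we use a weighted form of the tensor squaring argument of \cite{BRS11}, which also underlies the rank bounds in \cite{BHSV25,AHRS25}.

\begin{lemma}\label{lem:square}
The form $q_2$ gives a test of value $\lambda\E_u(w_u\nu_u)^2-\E_{(u,v)\sim G}w_uw_v\kappa_{uv}^2$.
It has $O(r/\eps^4)$ eigenvalues below $-\eps/8$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, the quantities $\lambda w_u^2\nu_u$, $w_uw_v\kappa_{uv}$ and $\kappa_{uv}/\nu_u$ are all $O(1)$, so the coefficients are bounded.
Summing \eqref{eq:diag} over the colors bounds $|z_u|^2$ by $\nu_u$ plus a linear form.
Together with the definition of forcing, this gives the value.

Let $z^1,\dots,z^k$ be orthonormal, and let $Z_u$ be the $3\times k$ matrix with columns $z_u^j$. Then $\E_uZ_u^\top Z_u=I_k$. Put
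\[
\Psi_u=w_u\sqrt{\nu_u}\,\frac{Z_u^\top Z_u}{\|Z_u\|_F},
\]
viewed as a vector, with $\Psi_u=0$ if $Z_u=0$. We have $\Psi_u\cdot\Psi_u\le w_u^2\nu_u\|Z_u\|_F^2$.
On an edge, let $a=\sum_j(z^j_u)^\top R_{uv}z^j_v$ and $b=\|Z_u\|_F\|Z_v\|_F/\sqrt{\nu_u\nu_v}$.
Since $|a|\le\|Z_uZ_v^\top\|_F$ and $a^2/b\ge2\kappa_{uv}a-\kappa_{uv}^2b$,
\[
\frac{\Psi_u\cdot\Psi_v}{w_uw_v}=\frac{\|Z_uZ_v^\top\|_F^2}{b}
\ge2\kappa_{uv}a-\frac{\kappa_{uv}^2}2\Big(\frac{\|Z_u\|_F^2}{\nu_u}+\frac{\|Z_v\|_F^2}{\nu_v}\Big).
\]
The inequality between the outer terms also holds when $b=0$.
Let $\Pi$ project onto the eigenfunctions of $A$ with eigenvalue above $\lambda$. Averaging over edges gives
\[
\sum_jq_2(z^j)\ge\lambda\|\Psi\|^2-\ip{\Psi,A\Psi}\ge-\ip{\Psi,\Pi\Psi}\ge-\sqrt{r\E_{u,v\sim\mu}(\Psi_u\cdot\Psi_v)^2}.
\]
Here $u,v$ are independent. The last step is Cauchy--Schwarz, as $\Pi$ has Hilbert--Schmidt norm at most $\sqrt r$.

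Let $\omega=\max_uw_u^2\nu_u=O(1/\lambda)=O(1/\eps)$.
Then $0\le\Psi_u\cdot\Psi_v\le\omega\|Z_uZ_v^\top\|_F$, and $\E_{u,v\sim\mu}\|Z_uZ_v^\top\|_F^2=\|I_k\|_F^2=k$.
So $\sum_jq_2(z^j)\ge-\omega\sqrt{rk}$.
If every $q_2(z^j)<-\eps/8$, it follows that $k\le64\omega^2r/\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For $u\in T$ let $y_u=9\eta_u\one$.
For $v\in S$ with majority color $c$, let $y_v=-90\lambda e_c$.
The entries of $b=y/p$ are at most $9$ in absolute value.
The form $q_1(z)=\ip{bz,(\lambda I-A)bz}$ has at most $3r$ negative eigenvalues, so $q_1+q_2$ has $O(r/\eps^4)$ eigenvalues below $-\eps/8$.
By Lemmas~\ref{lem:hoffman} and~\ref{lem:square}, it gives a test of value $-\E_{(u,v)\sim G}F_{uv}$, where
\[
F_{uv}=w_uw_v\kappa_{uv}^2-y_u\cdot y_v-\frac\lambda2(D_u+D_v),\qquad
D_u=(w_u\nu_u)^2+\sum_cy_{u,c}^2\frac{1-p_{u,c}}{p_{u,c}}.
\]
For $u\in T$, \eqref{eq:nu} gives $w_u\nu_u\le1+2\eta_u+45\eta_u\cdot\frac43=1+62\eta_u$. Since $\eta_u\le\frac13$,
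\[
D_u\le(1+62\eta_u)^2+162\eta_u\le1+1600\eta_u .
\]
For $v\in S$ we have $D_v\le4w_v^2\zeta_v^2+16200\lambda^2\zeta_v\le1$.
We now bound $F_{uv}$ for the three kinds of edges.

\parhead{Both ends in $T$.}
Let $s=\eta_u+\eta_v$. We have $y_u\cdot y_v=243\eta_u\eta_v$, while $45^2\cdot4\kappa_{uv}^2\ge45^2/8>243$. Therefore
\[
w_uw_v\kappa_{uv}^2-y_u\cdot y_v\ge(1+45s)\cdot4\kappa_{uv}^2\ge1+s .
\]
For the last inequality, if $s\ge\frac15$ then $(1+45s)/8\ge1+s$.
If $s\le\frac15$, then $(1+45s)(1-3s)^2\ge1-6s+45s\cdot\frac4{25}\ge1+s$.
Hence $F_{uv}\ge1+s-\lambda-800\lambda s\ge1-\lambda$.

\parhead{One end $u\in T$ and one end $v\in S$.}
Here $w_uw_v\kappa_{uv}^2\ge w_v\zeta_v^2/4$ and $-y_u\cdot y_v=810\lambda\eta_u$.
The second term pays for the $800\lambda\eta_u$ in $\frac\lambda2D_u$.
Using $2\lambda w_v\le\frac18$, we obtain
\[
F_{uv}\ge-\frac\lambda2+\frac{\zeta_v^2}{128\max\{\lambda,\zeta_v\}}-8100\lambda^3\zeta_v .
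\]
If $\zeta_v\ge\lambda$, the last two terms have a nonnegative sum.
Otherwise, completing the square shows that their sum is at least $-32\cdot8100^2\lambda^7$.
In both cases $F_{uv}\ge-\frac\lambda2-(22\lambda)^7$.

\parhead{Both ends in $S$.}
Here $F_{uv}\ge-8100\lambda^2-\lambda\ge-1$.

\medskip
In all three cases, $F_{uv}\ge(1-\frac\lambda2)(\one[u\in T]+\one[v\in T])-1-(22\lambda)^7$. Averaging,
\[
-\E F_{uv}\le(2-\lambda)\Big(\mu(S)-\frac{1-\lambda}{2-\lambda}\Big)+(22\lambda)^7 .
\]
With $\beta=\frac{1-\lambda}{2-\lambda}-(22\lambda)^7$, the right side is at most $\mu(S)-\beta$ whenever $\mu(S)\le\beta$.
Apply Lemma~\ref{lem:descent} with $k=O(r/\eps^4)$, and rescale $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bottom}: few very negative eigenvalues}

We will use Lemma~\ref{lem:hoffman} with $y=\min\{1,3p\}$. This leads to the function
\[
g(a)=\begin{cases}3a-\frac92\tau a(1-a)&0\le a\le\frac13,\\[2pt] 1-\frac{\tau(1-a)}{2a}&\frac13\le a\le1.\end{cases}
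\]

\begin{lemma}\label{lem:g}
Let $0\le\tau\le\frac8{19}$ and $p\in\Delta$. Then $\sum_cg(p_c)\ge1$.
If $\max_cp_c\le\frac12$, then $\sum_cg(p_c)\ge2-\tau$.
\end{lemma}

\begin{proof}
Since $\tau\le\frac49$, we have $g(a)\ge a$ on both intervals. This gives the first claim.

For the second, put $H(a)=g(a)-(2-\tau)a$. We must show that $\sum_cH(p_c)\ge0$.
On $[0,\frac13]$ we have $H(a)=a(1-\frac\tau2(7-9a))$, and on $[\frac13,\frac12]$ we have $H(a)=(1-2a)(1-\frac{\tau(1+a)}{2a})$.
Both are nonincreasing in $\tau$, so we may take $\tau=\frac8{19}$. Then
\[
19H(a)=\begin{cases}9a(4a-1)&0\le a\le\frac13,\\ (1-2a)(15-4/a)&\frac13\le a\le\frac12.\end{cases}
\]
Let $\psi(s)=9s(1-4s)$. We claim that
\[
19H(a)\ge\psi(\tfrac12-a)=\tfrac92(1-2a)(4a-1)\ge0\qquad\text{for }\tfrac14\le a\le\tfrac12 .
\]
For $a\le\frac13$ this follows from $2a\ge1-2a$.
For $a\ge\frac13$ it follows from $15-4/a\ge\frac92(4a-1)$, which holds at $\frac13$ and $\frac12$, and in between by concavity.

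If every $p_c\ge\frac14$, we are done. Otherwise, say $p_3<\frac14$.
The numbers $s_1=\frac12-p_1$ and $s_2=\frac12-p_2$ are nonnegative and sum to $p_3$. Hence
\[
19\sum_cH(p_c)\ge\psi(s_1)+\psi(s_2)-\psi(s_1+s_2)=72s_1s_2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bottom}]
Given a positive profile $p$, let $y=\min\{1,3p\}$ and $b=y/p\le3$, entrywise.
The form $\ip{bz,(\tau I+A)bz}$ has at most $3r$ negative eigenvalues.
Since the entries of $y$ lie in $[0,1]$, we have $y_{u,c}y_{v,c}\ge y_{u,c}+y_{v,c}-1$.
So the value in Lemma~\ref{lem:hoffman} is at most
\[
\E_u\sum_c\big(\tau b_{u,c}^2p_{u,c}(1-p_{u,c})-2y_{u,c}+1\big)=3-2\E_u\sum_cg(p_{u,c}).
\]
Let $\beta=\frac{1-2\tau}{2-2\tau}$. By Lemma~\ref{lem:g}, the last expression is at most
\[
1-2(1-\tau)\mu(T(p))=(2-2\tau)\big(\mu(S(p))-\beta\big).
\]
This is at most $\mu(S(p))-\beta$ whenever $\mu(S(p))\le\beta$.
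Apply Lemma~\ref{lem:descent} with $k=3r$, and rescale $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}: hardness}

Like \cite{BHK25,BHSV25}, we place a hard almost bipartite graph on edges of small weight, and use the remaining edges to control the spectrum.
The limit $\lambda\to0$ of part (a) is due to \cite{BHSV25}.

\begin{fact}[\cite{BK09}]\label{fact:bk}
For every $\xi>0$, it is UG-hard to distinguish $N$-vertex graphs that have an induced bipartite subgraph on $(1-\xi)N$ vertices from those that have no independent set of size $\xi N$.
\end{fact}

A \emph{gadget} is a finite graph $\Gamma$, with rational edge weights and no isolated vertices, whose vertices are functions $f:\{0,1\}^2\to[3]$.
We require that adjacent functions differ at every point, and that every nonconstant function uses some color exactly twice.
Let $J_f\subseteq\{1,2\}$ be the set of bits on which $f$ depends.
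Two points of $\{0,1\}^2$ form a level set of a nonzero linear form over $\mathbb F_2$.
So every nonconstant $f$ has a bit $i(f)\in J_f$ whose flip always changes $f$.

Let $\beta(\Gamma)$ be the volume of the constant functions.
For $i=1,2$, let $A_i$ be the principal submatrix of the random walk matrix of $\Gamma$ on $\{f:i\in J_f\}$.
Let $I(\Gamma)$ be the smallest interval that contains $0$ and the eigenvalues of $A_1$ and $A_2$.

\begin{lemma}\label{lem:gadget}
Fix a gadget $\Gamma$ and $\eps>0$.
It is UG-hard to distinguish regular simple graphs that are $\eps$-almost $3$-colorable from those in which any $1/\eps$ independent sets cover at most a $\beta(\Gamma)+\eps$ fraction of the vertices.
This holds for graphs whose spectrum consists, up to an error of $\eps$ in each eigenvalue, of the spectrum of $\Gamma$ and numbers in $I(\Gamma)$.
\end{lemma}

\begin{proof}
Let $H$ be an instance of Fact~\ref{fact:bk} on $[N]$, for a rational $\xi\ll\eps^2$.

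\parhead{Heavy edges.}
The vertices are the pairs $(f,a)$ with $a\in[N]^{J_f}$.
To sample an edge, draw $(f,f')\sim\Gamma$ and a uniform $a\in[N]^2$, and join $(f,a|_{J_f})$ to $(f',a|_{J_{f'}})$.

A function on this graph is a family of functions $\phi_f:[N]^2\to\R$, where $\phi_f$ depends only on the coordinates in $J_f$.
Take an orthonormal basis of $\R^N$ that contains the constant function, and expand each $\phi_f$ in the product basis.
This splits the walk into blocks, one for each basis function.
If the basis function depends on the coordinates $J$, its block is the principal submatrix of the walk on $\Gamma$ indexed by $\{f:J_f\supseteq J\}$.
The block with $J=\emptyset$ occurs once. By interlacing, all other blocks have spectrum in $I(\Gamma)$.

\parhead{Light edges.}
For nonconstant $f$, join $(f,a)$ and $(f,a')$ if $a,a'$ differ only in coordinate $i(f)$ and are adjacent in $H$ there.
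The weight of this edge is $\xi^2/N$ times the common heavy degree of its ends.
Next, join a new vertex $*$ to all others, with weights that make every old degree exactly $1+\xi^2$ times its heavy degree.
Then $*$ has volume at most $\xi^2$.
The normalized adjacency matrix, padded with a zero row and column, changes by at most $2\xi^2+\xi$ in norm.

Suppose that $\chi$ is a proper $\{0,1\}$-coloring of $(1-\xi)N$ vertices of $H$.
Give $(f,a)$ the color $f(\chi(a))$ whenever $\chi$ is defined on all entries of $a$.
This is proper on heavy and light edges, and it misses volume at most $2\xi+\xi^2$.

Suppose instead that $H$ has no independent set of size $\xi N$.
The vertices $(f,a)$ with nonconstant $f$ are partitioned into copies of $H$.
So $1/\eps$ independent sets cover volume at most $\beta(\Gamma)+\xi^2+\xi/\eps$.

\parhead{Making the graph regular and simple.}
Scale the edge weights $w_{uv}$ to integers of size $N^{O(1)}$.
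The degrees $d_u$ take only $O(1)$ values.
So there is $D=N^{O(1)}$ such that $k_{uv}=Dw_{uv}/(d_ud_v)$ is an integer, at least $1/\xi$, on every edge.
Choose a prime $q>\max k_{uv}$ of size $N^{O(1)}$, and replace $u$ by the cloud $[d_u]\times\mathbb F_q^2$.
For each edge $uv$, fix $k_{uv}$ lines through the origin.
Join $(i,\alpha)$ in the cloud of $u$ to $(j,\alpha')$ in the cloud of $v$ if $\alpha-\alpha'$ is a nonzero point of one of these lines.
Every degree is then $D(q-1)$, and cloud sizes are proportional to volumes.

A nontrivial character of $\mathbb F_q^2$ sums to $q-k_{uv}$ or $-k_{uv}$ over the chosen points.
So the bipartite graph between two adjacent clouds has normalized second singular value at most $\xi$.
Consequently the old spectrum is kept, and all new eigenvalues lie in $[-\xi,\xi]$.
Partial colorings lift to the clouds.
By the expander mixing lemma, the clouds in which an independent set has density above $\xi$ form an independent set of the old graph.
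The bound on the covered volume therefore grows by at most $\xi/\eps$.
\end{proof}

The gadget for part (d) is a small perturbation of a union of triangles.

\begin{lemma}\label{lem:below}
There is a gadget on $54$ vertices with $\beta(\Gamma)=0$ and $\min I(\Gamma)>-\frac12$.
\end{lemma}

\begin{proof}
Take the $54$ functions that use no color more than twice, and read colors modulo $3$.
Of these, $18$ use two colors.
The other $36$ have the form $[c;s,t]$, which denotes color $c+1$ at the point $s$, color $c+2$ at the point $t\ne s$, and color $c$ elsewhere.
A \emph{triangle} is a set of three of these functions that take distinct values at every point.
Give weight $1$ to every pair that lies in a triangle. This triangle is unique.

Call an edge \emph{special} if it joins $[c;s,t]$ and $[c;s',t']$, where $s,t,s',t'$ are the four points.
Its triangle is completed by the function with color $c+2$ on $\{s,s'\}$ and color $c+1$ on $\{t,t'\}$.
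We obtain $\Gamma$ by lowering the weight of the special edges to $1-\theta$, for a small rational $\theta>0$.

Fix $i\in\{1,2\}$, and consider real functions $\phi$ supported on $\{f:i\in J_f\}$.
We must show that the form $\sum_{\{f,f'\}}w_{ff'}\big(2\phi_f\phi_{f'}+\frac12\phi_f^2+\frac12\phi_{f'}^2\big)$ is positive definite on them.
It equals $\mathcal E(\phi)-\theta\,\mathcal S(\phi)$, where
\[
\mathcal E(\phi)=\sum_{\text{triangles}}(\phi_f+\phi_{f'}+\phi_{f''})^2,\qquad
\mathcal S(\phi)=\sum_{\text{special edges}}\big(2\phi_f\phi_{f'}+\tfrac12\phi_f^2+\tfrac12\phi_{f'}^2\big).
\]
By compactness, it is enough to show that $\mathcal S(\phi)<0$ for every nonzero such $\phi$ with $\mathcal E(\phi)=0$.

So suppose that $\phi$ sums to zero on every triangle, and write $\phi_c(s,t)$ for its value at $[c;s,t]$.
For the two-colored function $f$ described above,
\begin{equation}\label{eq:tri}
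-\phi_f=\phi_c(s,t)+\phi_c(s',t')=\phi_c(s',t)+\phi_c(s,t').
\end{equation}
Thus $\phi_c(s,t)-\phi_c(s',t)$ does not depend on $t\notin\{s,s'\}$.
These differences sum to zero around any three points, as one sees by taking $t$ to be the fourth.
It follows that $\phi_c(s,t)=m_c+a_c(s)+b_c(t)$, with $a_c$ and $b_c$ of mean zero.
If $\{s,s'\}$ is a level set of the bit other than $i$, then $\phi_f=0$.
Adding \eqref{eq:tri} for the two level sets gives $m_c=0$.

The triangles $\{[1;s,t],[2;s,t],[3;s,t]\}$ show that $a_1+a_2+a_3$ is constant, and hence zero.
For distinct $s,t,u$, the triangle $\{[1;s,t],[2;u,s],[3;t,u]\}$ gives
\[
(a_1+b_2)(s)+(a_3+b_1)(t)+(a_2+b_3)(u)=0.
\]
Exchanging one of $s,t,u$ with the fourth point shows that each bracket is constant. Hence $b_c=-a_{c-1}$.

There are $12$ special edges for each $c$.
For mean-zero functions $a,b$ and a random pair $s\ne t$, we have $\E a(s)b(t)=-\frac13\ip{a,b}$, where the inner product is the average over the four points. Therefore
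\[
\frac{\mathcal S(\phi)}{12}=\sum_c\Big(\tfrac13\|a_c\|^2+\tfrac13\|b_c\|^2-2\ip{a_c,b_c}\Big)=-\frac13\sum_c\|a_c\|^2 .
\]
The last step uses $2\sum_c\ip{a_c,a_{c-1}}=-\sum_c\|a_c\|^2$.
If all $a_c$ vanish, then so does $\phi$, by \eqref{eq:tri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In each case we apply Lemma~\ref{lem:gadget} with a small enough error.
Denote the two bits by $x_1,x_2$, and let $f_{cd}$ take the value $c$ if $x_1=0$ and $d$ if $x_1=1$.

(a) Take a rational $\lambda'$ slightly below $\lambda$.
Join $f_{12}$ to $f_{21}$ with weight $\lambda'$, and join each of them to the constant $3$ with weight $1-\lambda'$.
This gadget has spectrum $1,-\lambda',\lambda'-1$.
Also $I(\Gamma)=[-\lambda',\lambda']$ and $\beta(\Gamma)=\frac{1-\lambda'}{2-\lambda'}$.

(b) Take a rational $\tau'$ slightly below $\tau$.
Form a triangle on $f_{12},f_{23},f_{31}$ with edge weights $\tau'$.
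Join each of the three to the constant color that it omits, with weight $1-2\tau'$.
This gadget has six vertices, $I(\Gamma)=[-\tau',2\tau']$ and $\beta(\Gamma)=\frac{1-2\tau'}{2-2\tau'}$.

(c) Let $f=3$ if $x_2=1$, and $f=1+x_1$ otherwise.
Join $f$ to the functions $2-x_1$ and $3-2x_2$ with unit weights.
This path has spectrum $1,0,-1$.
Also $I(\Gamma)=[-1/\sqrt2,1/\sqrt2]$ and $\beta(\Gamma)=0$.

(d) Use Lemma~\ref{lem:below}, and any $\tau_1$ strictly between $-\min I(\Gamma)$ and $\frac12$.
\end{proof}

\end{document}
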